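\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title{Best approximation of stochastic integrals along stopping times and pathwise fractional smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a continuous local $\Q$-martingale, either scalar or with non-degenerate correlations, and let $d\P/d\Q$ be a Muckenhoupt weight. Let $e_n$ be the least $L_p(\P)$-error in approximating $\int Z\,dS$ by elementary integrals that use, on average, $n$ stopping times. For every predictable $Z$ we prove that $e_n$ has the same rates of decay as the error of an approximation that knows the whole path in advance. This characterizes the rates by the pathwise Besov regularity of $Z$, without any Markov or semimartingale assumption on $Z$. For a functional $g(X_T)$ of a diffusion, with associated parabolic solution $v$, the $L_2$-rate $n^{-1/2}$ holds if and only if $\E\int_0^T|D^2v(t,X_t)|dt<\infty$. The same rate holds for BSDEs with discontinuous path-dependent terminal conditions, where deterministic time-nets can be limited to $n^{-1/4}$.
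\end{abstract}

\section{Introduction}

Fix $T>0$, let $S$ be a continuous local martingale on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\Q)$, and consider
\[ \xi=\xi_0+\int_0^T Z_t\,dS_t . \]
We replace the integral by a sum $\sum_{k=1}^N c_k(S_{\tau_{k+1}}-S_{\tau_k})$ with stopping times $\tau_k$ and $\cF_{\tau_k}$-measurable $c_k$, and study the least error $e_n$ that can be reached with $\E N\le n$.

If $\xi=g(X_T)$ for a diffusion $X$ and the time-net is deterministic, the error is governed by the fractional smoothness of $g$. This is the decay of $\|g(X_T)-\E(g(X_T)|\cF_t)\|_p$ as $t\to T$ or, equivalently, the blow-up of the derivatives of $v(t,x)=\E_\Q(g(X_T)|X_t=x)$. Geiss and Gobet \cite{GGo12} proved that this equivalence survives under a measure $\P$ whose density is a suitable Muckenhoupt weight. The questions behind that theory are listed in their survey \cite[(Q2), (Q4)]{GGo11}: which time-nets give the best rate, which smoothness describes this rate, and does the rate depend on the measure?

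We answer these questions for nets of stopping times and arbitrary integrands. The main result (Theorem \ref{thm:main}) says that \emph{knowing the future does not improve the rate}: an explicit adapted rule matches an approximation that chooses its dates and values after seeing the whole path. Here is one consequence. Let $S$ be scalar, $\E_\P\int_0^TZ^2d\langle S\rangle<\infty$, $0<s<1$ and $1/q=s+1/2$. If the error is measured in $L_2(\P)$, then
\begin{equation}\label{eq:intro}
\sum_{n\ge1}\frac{(n^se_n)^q}{n}<\infty
\iff
\E_\P\int_0^T\!\!\int_0^T\frac{|Z_t-Z_u|^q}{|\langle S\rangle_t-\langle S\rangle_u|^{1+sq}}\,d\langle S\rangle_t\,d\langle S\rangle_u<\infty .
\end{equation}
So the relevant smoothness is a property of single paths, and $\P$ enters only through the expectation.

The earlier work falls into three groups. For diffusions and deterministic nets, rates were related to fractional smoothness in \cite{GT01,GG04,GH07,GT15}; the best rate can be slower than $n^{-1/2}$ \cite{Huj06,Sep09}. For stopping times, the lower bound $n^{-1/2}$ in the Black--Scholes model is due to \cite{GG06}, and asymptotically optimal rules were found in \cite{Fuk14,GL14,RT14}, see also \cite{CRT17}. These papers treat special classes of semimartingale integrands, for which the optimal rules come with sharp constants; we do not obtain sharp constants. Finally, non-adapted approximation with free knots is classical for functions \cite{Pet88,DL93}, and was studied for Brownian motion and diffusions in \cite{CMR07}. A recent result related to ours is \cite{GGH26}, where an initial enlargement of the filtration is shown, in a particular model, to leave the rate unchanged in general.

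Beyond \eqref{eq:intro}, our results cover
\begin{itemize}
\item errors in $L_p$, constraints on $N$ in $L_r$, and vector-valued $S$;
\item the invariance of the best exponent under a change of measure;
\item necessary and sufficient conditions on $\nabla v$ and $D^2v$ if $\xi=g(X_T)$;
\item discontinuous functionals of the whole path of a diffusion.
\end{itemize}

\paragraph{Applications.} In Finance, $e_n$ is the least hedging error with $n$ trades, evaluated under the historical measure $\P$. Our rule uses past averages of the continuous-time hedge and one tolerance parameter, and has the same form for all claims and models. Theorem \ref{thm:path} shows that barrier and digital options on general path functionals can be hedged at the rate $n^{-1/2}$.

For Backward Stochastic Differential Equations (BSDEs), Zhang's regularity theorem \cite{Zha04} gives the rate $n^{-1/2}$ for the piecewise constant approximation of $Z$ if the terminal condition is a Lipschitz functional of the path. Irregular terminal conditions depending on one date, or on finitely many, were treated in \cite{GM10,GGG12}. Theorem \ref{thm:path} allows discontinuity and full path dependence together. This is impossible with deterministic nets, see Remark \ref{rem}(7).

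\section{Setting}

\paragraph{Notation.} The stochastic basis satisfies the usual conditions, $\cF_0$ is trivial, $\cF=\cF_T$, and every local martingale is continuous. We write $|\cdot|$ for the Euclidean norm, the Hilbert--Schmidt norm and the length of an interval, and $M^*:=\sup_{t\le T}|M_t|$. Unless another measure is indicated, $\E$ and $\|\cdot\|_p$ refer to the measure $\P$ below. Constants $c$ may change from line to line, and $A\sim B$ means $A/c\le B\le cA$.

\paragraph{The integrator.} The local $\Q$-martingale $S=(S^1,\dots,S^d)$ always satisfies
\begin{enumerate}
\item[(S)] There is a $K_S\ge1$ with $\sum_i x_i^2\,d\langle S^i\rangle\le K_S\sum_{i,j}x_ix_j\,d\langle S^i,S^j\rangle$ for all $x\in\R^d$.
\end{enumerate}
This condition concerns only the correlations and is void for $d=1$. An \emph{integrand} is an $\R^d$-valued predictable process $Z$ with
\[ |Z|_S:=\Big(\sum_{i=1}^d\int_0^T|Z^i_t|^2d\langle S^i\rangle_t\Big)^{1/2}<\infty\quad\text{a.s.} \]
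By (S), $K_S^{-1}|Z|_S^2\le\langle\int Z\,dS\rangle_T\le d\,|Z|_S^2$.

\paragraph{Conditions on the equivalent measure.} We always assume
\begin{enumerate}
\item[(P)] $d\P=\lambda_Td\Q$, where $\lambda$ is the stochastic exponential of a BMO-martingale under $\Q$.
\end{enumerate}
Equivalently, $\lambda_T\in A_\alpha(\Q)$ for some $\alpha\in(1,\infty)$, which means that $\E_\Q^{\cF_\tau}(\lambda_\tau/\lambda_T)^{1/(\alpha-1)}$ is bounded uniformly over all stopping times $\tau$. In this case $\lambda_T\in L_b(\Q)$ for some $b>1$, and $\bigcap_{p<\infty}L_p(\P)=\bigcap_{p<\infty}L_p(\Q)$, see \cite{Kaz94}.

\begin{proposition}[{\cite[Chapter 3]{Kaz94}}]\label{prop:weights}
\begin{enumerate}[{\rm (i)}]
\item For $p\in(0,\infty)$, one has $\|M^*\|_p\sim\|\langle M\rangle_T^{1/2}\|_p$ for all local $\Q$-martingales with $M_0=0$.
\item If $p\in(1,\infty)$ and $\lambda_T\in A_p(\Q)$, then $\|\sup_t|\E_\Q^{\cF_t}U|\|_p\le c\|U\|_p$ for all $U\in L_p(\P)$.
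\end{enumerate}
\end{proposition}

\paragraph{The approximation numbers.} A \emph{step function} has the form $h=\sum_{k=1}^mc_k\one_{(t_k,t_{k+1}]}$ with $c_k\in\R^d$ and $0\le t_1\le\dots\le t_{m+1}=T$. The least possible $m\ge0$ is denoted by $N(h)$; it is the number of jumps of $h$ in $[0,T)$. A \emph{strategy} is an adapted process $H$ whose paths are a.s.\ step functions. Its jump times, the \emph{trades}, are stopping times, and $\int H\,dS$ is a sum as in the Introduction. For $p\in(0,\infty)$, $r\in(0,\infty]$ and real $n>0$ let
\[ e_n^{p,r}(Z):=\inf\Big\{\Big\|\Big(\int_0^\cdot(Z-H)\,dS\Big)^*\Big\|_p:\ H\text{ a strategy},\ \|N(H)\|_r\le n\Big\}. \]
By Proposition \ref{prop:weights}(i), the error of $H$ is equivalent to $\||Z-H|_S\|_p$. We use this without further mention.

For real $m\ge0$, the pathwise error is
\[ \varrho_m=\varrho_m(Z):=\inf\{|Z-h|_S:\ h\text{ a step function},\ N(h)\le m\}. \]
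The infimum is taken for each $\omega$ separately. Countably many $h$ suffice, so $\varrho_m$ is measurable. Note that $\varrho_{m+m'}(Z+Z')\le\varrho_m(Z)+\varrho_{m'}(Z')$. The best \emph{anticipating} error is
\[ a_n^{p,r}(Z):=\inf\{\|\varrho_\nu(Z)\|_p:\ \nu:\Omega\to[0,\infty)\text{ measurable},\ \|\nu\|_r\le n\}. \]

\paragraph{Free knots.} We use the following theorem of Petrushev.

\begin{proposition}[{\cite{Pet88}, \cite[Chapter 12, \S8]{DL93}}]\label{prop:petrushev}
Let $0<s<1$ and $1/q=s+1/2$. For $z\in L_2(0,L)$ let $E_m(z)$ be the $L_2$-distance from $z$ to the piecewise constant functions with at most $m$ pieces, with $E_m(z):=\|z\|_{L_2}$ for $m<1$. Then
\[ \int_0^\infty(m^sE_m(z))^q\frac{dm}m\sim\|z\|_{L_2}^q+\int_0^L\!\!\int_0^L\frac{|z(x)-z(y)|^q}{|x-y|^{1+sq}}\,dx\,dy . \]
\end{proposition}
All terms are invariant under $z\mapsto\sqrt L\,z(L\,\cdot)$, so the constants depend only on $s$.

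\paragraph{The diffusion.} In Theorems \ref{thm:european} and \ref{thm:path} we assume
\begin{enumerate}
\item[(D)] The filtration is generated by a $d$-dimensional $\Q$-Brownian motion $B$, and
\[ X_t=x_0+S_t+\int_0^tb(u,X_u)du,\qquad S_t=\int_0^t\sigma(u,X_u)dB_u, \]
where $\sigma,b\in C_b^\infty([0,T]\times\R^d)$ and $\sigma^{-1}$ is bounded.
\end{enumerate}
Then (S) holds and $|Z|_S\sim|Z|_B=(\int_0^T|Z_t|^2dt)^{1/2}$. Let $g$ be a Borel function with
\begin{equation}\label{eq:growth}
|g(x)|\le K_g\exp(K_g|x|^{\kappa_g})\quad\text{for some }K_g\ge0,\ \kappa_g\in[0,2).
\end{equation}
Then $v(t,x):=\E_\Q(g(X_T)|X_t=x)$ is a smooth solution of the backward Kolmogorov equation for $t<T$, and $g(X_T)=v(0,x_0)+\int_0^T\nabla v(t,X_t)dS_t$. The Gaussian estimates of \cite{Fri64}, see \cite[Section 2]{GGo12}, give
\begin{equation}\label{eq:derivatives}
|\partial_x^av(t,x)|\le c\,(T-t)^{-|a|/2}\exp(c|x|^{\kappa_g})\quad\text{for }|a|\le3.
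\end{equation}

\section{The results}

\begin{theorem}\label{thm:main}
Let $p,\beta\in(0,\infty)$ and $r\in(0,\infty]$. Put $\bar p:=p$ if $r<\infty$, and fix any $\bar p\in(p,\infty)$ if $r=\infty$. There is a constant $c=c(p,\bar p,r,\beta,d,K_S,\P)$ such that, for every integrand $Z$ and every $n>0$,
\[ \frac1c\,a_n^{p,r}(Z)\le e_n^{p,r}(Z)\le c\sup_{0<m\le n}\Big(\frac mn\Big)^\beta a_m^{\bar p,r}(Z). \]
In particular, $\sup_nn^se_n^{p,r}(Z)\sim\sup_nn^sa_n^{p,r}(Z)$ for every $s>0$ if $r<\infty$.
\end{theorem}

\begin{theorem}\label{thm:besov}
Let $p,r,s\in(0,\infty)$ and $1/q=1/p+s/r$. With constants independent of the integrand $Z$,
\begin{equation}\label{eq:char}
\int_0^\infty\big(n^se_n^{p,r}(Z)\big)^q\frac{dn}n\sim\E\int_0^\infty\big(m^s\varrho_m(Z)\big)^q\frac{dm}m .
\end{equation}
If $p=2$, $r=1$ and $s<1$, both sides are equivalent to
\[ \E|Z|_S^q+\sum_{i=1}^d\E\int_0^T\!\!\int_0^T\frac{|Z^i_t-Z^i_u|^q}{|\langle S^i\rangle_t-\langle S^i\rangle_u|^{1+sq}}\,d\langle S^i\rangle_t\,d\langle S^i\rangle_u . \]
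\end{theorem}

\begin{corollary}\label{cor:measure}
Let $p\in(0,\infty)$ and $r\in(0,\infty]$. If $|Z|_S$, $\lambda_T$ and $1/\lambda_T$ have moments of all orders, then $\sup\{s\ge0:e_n^{p,r}(Z)=O(n^{-s})\}$ does not change when $\P$ is replaced by $\Q$.
\end{corollary}

For diffusions we write, following \cite{GGo12}, $\Phi_q(h):=\|h\|_{L_q([0,T),\frac{dt}{T-t})}$.

\begin{theorem}\label{thm:european}
Assume {\rm (D)} and \eqref{eq:growth}, and let $Z_t:=\nabla v(t,X_t)$ and $e_n:=e_n^{2,1}(Z)$.

{\rm (a)} Let $0<s<1/2$, $1/q=s+1/2$ and $\lambda_T\in A_q(\Q)$. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\sum_{n\ge1}(n^se_n)^q/n<\infty$.
\item $\Phi_q\big((T-t)^{1/2}\|\nabla v(t,X_t)\|_q\big)<\infty$.
\item $\Phi_q\big((T-t)\|D^2v(t,X_t)\|_q\big)<\infty$.
\end{enumerate}

{\rm (b)} Let $\lambda$ be the stochastic exponential of $\int\mu^\top dB$ with a bounded predictable $\mu$. Then
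\[ \sup_{n\ge1}\sqrt n\,e_n<\infty\iff\E\int_0^T|D^2v(t,X_t)|\,dt<\infty . \]
\end{theorem}

In the last theorem, $C([0,T];\R^d)$ carries the supremum norm.

\begin{theorem}\label{thm:path}
Assume {\rm (D)} and $\lambda_T\in\bigcap_{p<\infty}L_p(\Q)$. Let $F:C([0,T];\R^d)\to\R$ be Lipschitz, and let $A$ be a Borel set of paths such that, for every $\alpha\in(0,1)$,
\begin{equation}\label{eq:boundary}
\Q(\dist(X,\partial A)\le\delta)\le c_\alpha\delta^\alpha\quad\text{for all }\delta>0.
\end{equation}
Let $f(t,x,y,z)$ be continuous and uniformly Lipschitz in $(x,y,z)$, and let $(Y,Z)$ be the square-integrable solution of the scalar BSDE
\[ Y_t=F(X)\one_A(X)+\int_t^Tf(u,X_u,Y_u,Z_u\sigma(u,X_u))\,du-\int_t^TZ_u\,dS_u . \]
Then $\sup_n\sqrt n\,e_n^{p,r}(Z)<\infty$ whenever $2/p+1/r>1$.
\end{theorem}

\begin{remark}\label{rem}\rm
\begin{enumerate}[(1)]
\item Theorem \ref{thm:main} is not restricted to powers of $n$. If $r<\infty$ and $a_m^{p,r}\le Ca_{2m}^{p,r}$ for all $m>0$, a choice $\beta>\log_2C$ gives $e_n^{p,r}\sim a_n^{p,r}$ uniformly in $n$.

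\item If $p>1$ and $\lambda_T\in A_p(\Q)$, Proposition \ref{prop:weights}(ii) allows us to replace the maximal error by the terminal error, the infimum being over those $H$ whose error process is a $\Q$-martingale. For $p=2$ and $\P=\Q$, the proofs of Theorems \ref{thm:main} and \ref{thm:besov} need only the continuity of the predictable brackets. They then apply to locally square-integrable $S$ with jumps, for instance in L\'evy models.

\item One cannot take $\bar p=p$ for $r=\infty$. Let $T=1$, $\P=\Q$, and let $S=B$ be a scalar Brownian motion. Put $I_k:=(1-2^{1-k},1-2^{-k}]$, let $\epsilon_k$ be the sign of the increment of $B$ over $I_{2k}$, and let $A_k:=\{\epsilon_1=\dots=\epsilon_k=1\}$. With the $L_2$-normalized Haar function $h_k$ of $I_{2k+1}$ and a decreasing sequence $(c_k)\in\ell_2$, let $Z:=\sum_{k\ge1}c_k2^{k/2}\one_{A_k}h_k$. Copying the last $n$ non-zero terms shows that $\|\varrho_{3n}\|_2^2\le2^{-n}\sum_kc_k^2$.

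Now let $N(H)\le n$, and let $\pi_k$ be the probability, given $A_k$, of a trade in the interior of $I_{2k+1}$. This probability is the same given any $A_l$ with $l\ge k$, so $\sum_k\pi_k\le n$. Hence $\E|Z-H|_S^2\ge\sum_kc_k^2(1-\pi_k)\ge\sum_{k>n}c_k^2$, which can decay arbitrarily slowly.

\item Condition (S) cannot be dropped, even if $|Z|_S^2$ is redefined as $\sum_{i,j}\int Z^iZ^jd\langle S^i,S^j\rangle$. With the notation of (3) and $L>1$, put $\vartheta_k:=\sum_{j\le k}\epsilon_jL^{-j}$. On $I_{2k+1}$, $1\le k\le K$, let $Z:=(\vartheta_k,1)$ and $dS:=L^k|I_{2k+1}|^{-1/2}(1,-\vartheta_{k-1})^\top dB$, and let $dS:=0$ elsewhere. Then $\varrho_0^2=K$, and the single position $(\vartheta_K,1)$ gives $\varrho_1^2\le K/(L-1)^2$. A position chosen before $I_{2k}$ causes an error of at least $1$ on $I_{2k+1}$ with probability at least $1/2$. So every strategy has $\E N(H)+\E|Z-H|_S^2\ge K/2$. For $n=K/4$ and $K,L\to\infty$, no uniform constant is possible in Theorem \ref{thm:main}.

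\item Conditions (ii) and (iii) of Theorem \ref{thm:european} are those of \cite[Theorem 1]{GGo12} for the smoothness $\theta=0$ and the exponents $p=q<2$, which lie outside the range treated there. For deterministic nets, scalar Brownian motion and $\P=\Q$, the criterion for the rate $n^{-1/2}$ is $\int_0^T\|D^2v(t,X_t)\|_2dt<\infty$ \cite{Sep09}. By part (b), stopping times replace the $L_2$-norm by the $L_1$-norm.

\item Condition \eqref{eq:boundary} holds for $A=\{\Psi>K\}$ if $\Psi$ is Lipschitz and the distribution function of $\Psi(X)$ is differentiable at $K$. So it holds for every Lipschitz $\Psi$ and almost every $K$. The range $2/p+1/r>1$ contains $r=1$ with any $p$, $p=2$ with any $r<\infty$, and $r=\infty$ with $p<2$. The rate $n^{-1/2}$ cannot be improved in general \cite{GG06,Fuk14}.

\item Theorem \ref{thm:path} fails for deterministic nets. Let $d=2$, $T=1$, $X=B$, $\P=\Q$, $f=0$ and $F=1$. Let $\tau_a$ be the time at which $B^1$ first hits $a$, and let $\xi=\one_A(B):=\one_{\{B^2_{\tau_1\wedge1}>0\}}$.

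If $\dist(B,\partial A)<\delta\le1/2$, then $|B^2|\le\delta$ somewhere in $[t',t'']:=[\tau_{1-\delta}\wedge1,\tau_{1+\delta}\wedge1]$. Given $B^1$, this has probability at most $c(\delta+\sqrt{t''-t'})/\sqrt{t'}$. By the strong Markov property the expectation is at most $c(\delta+\E\sqrt{\tau_{2\delta}\wedge1})\le c\,\delta\log(1/\delta)$. So \eqref{eq:boundary} holds.

Take a deterministic net with $n$ dates, add $1/2$ to it, and consider a step $[t,t+h]\subset[1/2,1]$ with increment $\Delta B$. The event
\[ \{\tau_1>t,\ \sqrt h\le1-B^1_t\le2\sqrt h,\ |B^2_t|\le\sqrt h,\ |\Delta B|\le\sqrt h\} \]
has probability at least $h^{3/2}/c$. On it, by scaling of the Brownian bridge, both $\{\tau_1\le t+h,\xi=0\}$ and $\{\tau_1\le t+h,\xi=1\}$ have probability at least $1/c$ given $(\cF_t,\Delta B)$. Thus the conditional variance of $\E^{\cF_{t+h}}\xi$ is at least $1/c$ there, and the step contributes at least $h^{3/2}/c$ to the squared error of any strategy on this net. Summing over the steps, the $L_2$-error is at least $n^{-1/4}/c$.
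\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:besov}}

We combine three known devices: the delayed averages used in the construction of the It\^o integral, the thresholding of multiscale expansions \cite{DJP92}, and the doubling of an unknown parameter that is common in online algorithms. Haar thresholding was used for a different online problem in \cite{BW19}. Here we expand $Z$ so that each term is known when its support begins, and so thresholding preserves adaptedness.

\subsection{Preliminaries}

Functions $z\in L_2(0,\infty)$ are extended by zero to $\R$, and $\|z\|$ is their $L_2$-norm. For a bounded interval $K$, let $z_K$ be the mean of $z$ over $K$ and $\chi_K:=|K|^{-1/2}\one_K$. Let $\Sigma_m$ consist of the linear combinations of at most $m$ functions $\chi_K$ with disjoint $K\subset(0,\infty)$. Thus $\Sigma_m=\{0\}$ for $m<1$.

The letter $I$ runs through the dyadic intervals $(k2^{-j},(k+1)2^{-j}]$ with $j\in\mathbb Z$ and $k\ge0$. Let $\hat I$ be the parent of $I$, and let $I^-:=I-|I|$ be its left neighbour. Define
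\[ d_I(z):=|I|^{1/2}\big(z_{I^-}-z_{(\hat I)^-}\big). \]
Then $|d_I(z)|\le2\|z\|$, and $d_I(z)$ depends only on the values of $z$ on $(\inf I-3|I|,\inf I)$.

\begin{lemma}\label{lem:expansion}
\begin{enumerate}[{\rm (i)}]
\item For $\kappa\in(0,1]$ and every bounded interval $K\subset(0,\infty)$ one has $\sum_I|d_I(\chi_K)|^\kappa\le c_\kappa$ and $\chi_K=\sum_Id_I(\chi_K)\chi_I$.
\item If $\sum_I|b_I|<\infty$, then $\|\sum_Ib_I\chi_I\|^2\le7\sup_I|b_I|\sum_I|b_I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d_I(\chi_K)=0$ unless an endpoint of $K$ lies in $(\inf I-3|I|,\inf I)$. This leaves at most six intervals of each length, and for them
\[ |d_I(\chi_K)|\le2\min\{|I|/|K|,|K|/|I|\}^{1/2}. \]
This proves the bound. The functions $P_j:=\sum_{|I|=2^{-j}}(\chi_K)_{I^-}\one_I$ satisfy $P_j-P_{j-1}=\sum_{|I|=2^{-j}}d_I(\chi_K)\chi_I$. Since $P_j\to\chi_K$ and $P_{-j}\to0$ in $L_2$ as $j\to\infty$, the expansion follows.

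(ii) Two dyadic intervals are disjoint or nested. If $I'$ is the $k$-th ancestor of $I$, then $\int\chi_I\chi_{I'}=2^{-k/2}$. Finally, $2\sum_{k\ge0}2^{-k/2}<7$.
\end{proof}

For $\eps>0$ put
\[ \Lambda_\eps(z):=\{I:|d_I(z)|>5\eps\},\qquad\cT_\eps z:=\sum_{I\in\Lambda_\eps(z)}d_I(z)\chi_I . \]
The set $\Lambda_\eps(z)$ is finite for every $z$, by Lemma \ref{lem:expansion}(i) and the density of $\bigcup_m\Sigma_m$ in $L_2(0,\infty)$.

\begin{lemma}\label{lem:threshold}
Let $\theta,m,\delta>0$ and $\eps:=\delta/\sqrt m$. Assume that
\[ \dist(z,\Sigma_{2^{-i}m})\le2^{i\theta}\delta\quad\text{for }i=0,1,2,\dots \]
Then $\#\Lambda_\eps(z)\le cm$ and $\|z-\cT_\eps z\|\le c\delta$, where $c$ depends only on $\theta$.
\end{lemma}

\begin{proof}
Write $\Lambda:=\Lambda_\eps(z)$. If $m<1$, then $\|z\|\le\delta<\eps$ and $\Lambda=\emptyset$. So let $m\ge1$, and put $\kappa:=1/(1+\theta)$.

(a) Choose $h_i\in\Sigma_{2^{-i}m}$ with $\|z-h_i\|\le2^{i\theta+1}\delta$. Then $h_i=0$ for large $i$, and $h_0=\sum_i(h_i-h_{i+1})$. The $i$-th difference lies in $\Sigma_{3\cdot2^{-i}m}$ and has norm at most $c2^{i\theta}\delta$. By H\"older's inequality, its coefficients $\alpha_K$ satisfy
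\[ \sum_K|\alpha_K|^\kappa\le(3\cdot2^{-i}m)^{1-\kappa/2}(c2^{i\theta}\delta)^\kappa\le c\,2^{-i\kappa/2}m\eps^\kappa . \]
Summing over $i$ and using Lemma \ref{lem:expansion}(i) gives $\sum_I|d_I(h_0)|^\kappa\le cm\eps^\kappa$.

(b) The remainder $y:=z-h_0$ satisfies $\|y\|^2\le4m\eps^2$. Split $(0,\infty)$ into at most $4m$ bounded intervals and one half-line, on each of which $y$ has norm at most $\eps$. Let $\bar y$ be the mean of $y$ on each bounded piece and zero on the half-line. Then $\bar y\in\Sigma_{4m}$, with coefficients bounded by $\eps$. Put $h:=h_0+\bar y$ and $w:=y-\bar y$, so that $z=h+w$ and
\begin{equation}\label{eq:sparse}
\sum_I|d_I(h)|^\kappa\le cm\eps^\kappa,\qquad\|w\|\le2\delta .
\end{equation}
The function $w$ has norm at most $\eps$ on each piece, and mean zero on each bounded piece. For a bounded interval $K$, at most two pieces contribute to $\int_Kw$, so $|w_K|\le2\eps|K|^{-1/2}$. Hence $|d_I(w)|\le4\eps$ for all $I$.

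(c) It follows that $|d_I(h)|>\eps$ for $I\in\Lambda$, and $|d_I(h)|\le9\eps$ for $I\notin\Lambda$. The first fact and \eqref{eq:sparse} give $\#\Lambda\le cm$. Expanding $h$ by Lemma \ref{lem:expansion}(i), we get
\[ z-\cT_\eps z=w+\sum_Ib_I\chi_I,\qquad b_I:=\begin{cases}-d_I(w),&I\in\Lambda,\\ d_I(h),&I\notin\Lambda.\end{cases} \]
Here $\sup_I|b_I|\le9\eps$ and $\sum_I|b_I|\le4\eps\,\#\Lambda+(9\eps)^{1-\kappa}cm\eps^\kappa\le cm\eps$. Lemma \ref{lem:expansion}(ii) yields $\|z-\cT_\eps z\|\le2\delta+c\sqrt m\,\eps\le c\delta$.
\end{proof}

\begin{lemma}\label{lem:strategy}
Let $Z$ be an integrand, and let $\theta$, $m_j$, $\delta_j$ $(j\ge0)$ be positive numbers. Let $J(\omega)$ be the least $j$ such that
\[ \varrho_{2^{-i}m_j}(Z)(\omega)\le2^{i\theta}\delta_j\quad\text{for }i=0,1,2,\dots \]
If $J<\infty$ a.s., then there is a strategy $H$ such that, with $c=c(\theta,d)$,
\[ N(H)\le c\sum_{j\le J}m_j\quad\text{and}\quad|Z-H|_S\le c\sum_{j\le J}\delta_j\quad\text{a.s.} \]
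\end{lemma}

\begin{proof}
(a) First let $d=1$. Put $C_x:=\inf\{t:\langle S\rangle_t\ge x\}$, and let $z(x):=Z_{C_x}$ for $0<x\le\langle S\rangle_T$ and $z(x):=0$ otherwise. The map $C$ carries the Lebesgue measure on $(0,\langle S\rangle_T]$ to $d\langle S\rangle$, and $\langle S\rangle_{C_x}=x$. Therefore $\dist(z,\Sigma_m)\le\varrho_m(Z)$ for all $m$. With $\eps_j:=\delta_j/\sqrt{m_j}$ define
\[ H^j_t:=(\cT_{\eps_j}z)(\langle S\rangle_t). \]
The paths of $H^j$ are step functions with $N(H^j)\le2\,\#\Lambda_{\eps_j}(z)$, and $|Z-H^j|_S\le\|z-\cT_{\eps_j}z\|$.

The process $H^j$ is adapted. Indeed, on $\{\langle S\rangle_t\in I\}$ and for $K\in\{I^-,(\hat I)^-\}$ we have $\int_Kz=\int_0^tZ_u\one_K(\langle S\rangle_u)d\langle S\rangle_u$, so $d_I(z)\chi_I(\langle S\rangle_t)$ is $\cF_t$-measurable.

For $d>1$ we treat each coordinate with its own bracket. By Lemma \ref{lem:threshold}, there is a $c_0=c_0(\theta,d)$ with
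\begin{equation}\label{eq:good}
N(H^j)\le c_0m_j\quad\text{and}\quad|Z-H^j|_S\le c_0\delta_j\quad\text{on }\{J=j\}.
\end{equation}

(b) As $J$ is not known in advance, we follow each $H^j$ until it violates one of these bounds. Let the stopping time $\tau_j$ be the minimum of $T$, the time of the $(\lfloor c_0m_j\rfloor+1)$-st trade of $H^j$, and $\inf\{t:|(Z-H^j)\one_{(0,t]}|_S>c_0\delta_j\}$. By \eqref{eq:good}, $\tau_J=T$. Put $\bar\tau_{-1}:=0$, $\bar\tau_j:=\max_{k\le j}\tau_k$ and
\[ H:=\sum_{j\ge0}H^j\one_{(\bar\tau_{j-1},\bar\tau_j]} . \]
The terms with $j>J$ vanish, so $H$ is a strategy. The $j$-th interval is contained in $(0,\tau_j]$, so the error on it is at most $c_0\delta_j$. The $j$-th term vanishes if $c_0m_j<1$, and otherwise it has at most $c_0m_j+2\le3c_0m_j$ jumps. Summing over $j\le J$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The lower bound follows from $|Z-H|_S\ge\varrho_{N(H)}$. For the upper bound let $\bar a_n:=\sup_{0<m\le n}(m/n)^\beta a_m^{\bar p,r}$, which we may assume to be finite. Fix $\delta>\bar a_n$ and put $\theta:=2\beta+1$.

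\emph{The case $r<\infty$.} For $i\ge0$ choose $\nu_i$ with $\|\nu_i\|_r\le4^{-i}n$ and $\|\varrho_{\nu_i}\|_p\le4^{i\beta}\delta$. The random variable
\[ U:=\sup_{i\ge0}\max\big\{(2^i\nu_i/n)^{r/p},\ 2^{-i\theta}\varrho_{\nu_i}/\delta\big\} \]
satisfies $\E U^p\le\sum_i(2^{-ir}+2^{-ip})\le c$. We apply Lemma \ref{lem:strategy} with $m_j:=2^{jp/r}n$ and $\delta_j:=2^j\delta$. If $2^j\ge U$, then for all $i$ we have $\nu_i\le2^{-i}m_j$, and hence $\varrho_{2^{-i}m_j}\le\varrho_{\nu_i}\le2^{i\theta}\delta_j$. Thus $2^J\le1+2U$, and
\[ N(H)\le cn(1+2U)^{p/r},\qquad|Z-H|_S\le c\delta(1+2U). \]

\emph{The case $r=\infty$.} Now $a_m^{\bar p,\infty}=\|\varrho_m\|_{\bar p}$. Let
\[ U:=\sup_{0<m\le n}(m/n)^\theta\varrho_m/\delta\le\sup_{i\ge0}2^{-i\theta}\varrho_{2^{-i-1}n}/\delta . \]
Since $\theta>\beta$, we have $\E U^{\bar p}\le c$. Define $\eta>0$ by $1+\eta\theta=\bar p/p$, and take $m_j:=2^{-j\eta}n$ and $\delta_j:=2^{j\bar p/p}\delta$. If $2^j\ge U$, then $\varrho_{2^{-i}m_j}\le U\delta\,2^{(i+j\eta)\theta}\le2^{i\theta}\delta_j$ for all $i$. Again $2^J\le1+2U$, and
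\[ N(H)\le cn,\qquad|Z-H|_S\le c\delta(1+2U)^{\bar p/p}. \]

In both cases we obtain $e_{c_1n}^{p,r}\le c\,\bar a_n$ for all $n>0$, with some $c_1\ge1$. Since $\bar a_{n/c_1}\le c_1^\beta\bar a_n$, the upper bound follows. The last assertion is the case $\beta=s$. \qed

\subsection{Proof of Theorem \ref{thm:besov} and Corollary \ref{cor:measure}}

(a) We omit the superscripts $p,r$ and fix $\beta>s$. As $a_m$ is non-increasing, Theorem \ref{thm:main} gives $e_n^q\le c\,n^{-\beta q}\int_0^nm^{\beta q-1}a_m^q\,dm$. By Fubini's theorem and the lower bound, we may replace $e_n$ by $a_n$ in \eqref{eq:char}.

(b) We use a standard computation from real interpolation. For a non-increasing $\phi:(0,\infty)\to[0,\infty]$ and $y>0$ let
\[ K(\phi,y):=\inf_{n>0}(\phi(n)^p+yn^r),\qquad n(y):=\sup\{n:\phi(n)^p>yn^r\}, \]
where $\sup\emptyset:=0$. By monotonicity, $y\,n(y)^r\le K(\phi,y)\le2y\,n(y)^r$. Since $r(1-q/p)=sq$,
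\[ \int_0^\infty K(\phi,y)\,y^{\frac qp-2}dy\sim\int_0^\infty n^{r-1}\int_0^{\phi(n)^p/n^r}y^{\frac qp-1}dy\,dn\sim\int_0^\infty(n^s\phi(n))^q\frac{dn}n . \]
The variable $\nu$ in the definition of $a_n$ can be chosen for each $\omega$ separately, among the integers. Hence
\[ K(a,y)=\inf_\nu\E(\varrho_\nu^p+y\nu^r)=\E K(\varrho,y). \]
Integration in $y$ proves \eqref{eq:char}.

(c) If each coordinate is measured with its own bracket, then $\max_i\varrho_m(Z^i)\le\varrho_m(Z)\le\sum_i\varrho_{m/d}(Z^i)$. So the second assertion reduces to $d=1$. There it is Proposition \ref{prop:petrushev}, applied with $L=\langle S\rangle_T$ to the function $z$ from the proof of Lemma \ref{lem:strategy}. This proves Theorem \ref{thm:besov}.

(d) For the corollary let $\{\M,\M'\}=\{\P,\Q\}$. Since $\varrho_m\le|Z|_S$, H\"older's inequality gives, for $0<u_1\le u<\infty$ and $\eta\in(0,1)$,
\begin{equation}\label{eq:holder}
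\E_{\M'}\varrho_m^u\le c\,(\E_\M\varrho_m^{u_1})^{1-\eta}\quad\text{for all }m.
\end{equation}
Suppose that $e_n=O(n^{-s_0})$ under $\M$, and let $0<s<s_1<s_0$. If $r<\infty$, let $q,q_1$ be the exponents belonging to $s,s_1$. Then $q>q_1$ and $sq<s_1q_1$. By \eqref{eq:char}, $\E_\M\varrho_m^{q_1}\le cm^{-s_1q_1}$. By \eqref{eq:holder} with a small $\eta$, the right side of \eqref{eq:char} is finite for $s$ and $\M'$. So $e_n=O(n^{-s})$ under $\M'$. If $r=\infty$, the same conclusion follows from Theorem \ref{thm:main} and \eqref{eq:holder}, with $u_1=p$ and $u=\bar p$ close to $p$. \qed

\section{Proof of Theorems \ref{thm:european} and \ref{thm:path}}

In this section we assume (D) and, after a linear change of time, $T=1$. Since $|Z|_S\sim|Z|_B$, we may compute all approximation numbers with $B$ in place of $S$. We write $e_n:=e_n^{2,1}$.

\subsection{Preliminaries}

The first lemma replaces the gradient, written as a column, and the Hessian by martingales.

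\begin{lemma}\label{lem:reduction}
Let $Z_t=\nabla v(t,X_t)$. Let $(\M,W)$ be $(\Q,B)$ or, in the situation of Theorem \ref{thm:european}(b), $(\P,B-\int\mu\,dt)$. There is a continuous matrix-valued $\M$-martingale $(\gamma_t)_{t<1}$, with moments of all orders, such that $M:=Z_0+\int\gamma\,dW$ satisfies, for $t<1$ and $n\ge1$,
\begin{gather*}
\|(D^2v\,\sigma)(t,X_t)-\gamma_t\|_2\le c(1-t)^{-1/2},\\
\|Z_t-M_t\|_2\le c(1-\log(1-t)),\qquad e_n(Z-M)\le cn^{-1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the space-time generator of $X$ under $\Q$. Differentiating $\mathcal Lv=0$ shows that $\mathcal L\partial_x^av$ is a combination, with bounded coefficients, of space derivatives of $v$ of order at most $|a|+1$. Put $\Gamma_t:=(D^2v\,\sigma)(t,X_t)$. By It\^o's formula and \eqref{eq:derivatives},
\[ dZ=\Gamma\,dW+\alpha\,dt,\qquad d\Gamma=\sum_j\Gamma'_j\,dW^j+\alpha'\,dt, \]
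where $|\alpha_t|\le\Xi(1-t)^{-1}$ and $|\Gamma'_{j,t}|+|\alpha'_t|\le\Xi(1-t)^{-3/2}$. The variable $\Xi:=c\exp(c(X^*)^{\kappa_g})$ has all moments.

Let $\gamma:=\Gamma-\int\alpha'dt$. Then $|\Gamma_t-\gamma_t|\le2\Xi(1-t)^{-1/2}$, which gives the first estimate. The process $R:=Z-M$ equals $\int(\Gamma-\gamma)dW+\int\alpha\,dt$. By the Burkholder--Davis--Gundy and H\"older inequalities,
\[ \|R_u-R_t\|_2^2\le c(\ell+\ell^2),\qquad\ell:=\log\frac{1-t}{1-u},\quad t\le u<1. \]
This gives the second estimate. For the third, take an integer $n$ and hold $R_{t_i}$ on $(t_i,t_{i+1}]$, where $t_i:=1-(1-i/n)^2$ as in \cite{GG04}. The squared error on this interval is at most $c(t_{i+1}-t_i)^2/(1-t_i)\le cn^{-2}$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
Let $W$ be a $\P$-Brownian motion and $(\gamma_t)_{t<1}$ a continuous square-integrable $\P$-martingale, and assume that $M=M_0+\int\gamma\,dW$ satisfies $\E|M|_B^2<\infty$. Then $\sup_{n\ge1}\sqrt n\,e_n(M)<\infty$ if and only if $G:=\E\int_0^1|\gamma_t|dt<\infty$.
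\end{lemma}

\begin{proof}
(a) Let $G<\infty$ and $\eps>0$. Call a closed dyadic interval $I\subset[0,1)$ \emph{active} if $\eps\le|I||\gamma_t|\le2\eps$ for some $t\in I$. This is known at the right endpoint of $I$. We trade at time $0$ and at the right endpoints of the active intervals.

If $I$ is active, then either $|I||\gamma|$ stays in $[\eps/2,4\eps]$ on $I$, or it crosses $[\eps/2,\eps]$ or $[2\eps,4\eps]$ during $I$. The number of intervals of the first kind is at most
\[ \int_0^1\sum_{j:\,2^j\le2|\gamma_t|/\eps}2^j\,dt\le\frac4\eps\int_0^1|\gamma_t|\,dt . \]
By Doob's inequalities for up- and downcrossings, the submartingale $|\gamma|$ crosses $[a,2a]$ during $[0,t]$ at most $2\E|\gamma_t|/a$ times on average. So the expected number of intervals of the second kind and of length $2^{-j}$ is at most
\[ \frac5\eps\,2^{-j}\,\E|\gamma_{1-2^{-j}}|\le\frac{10}\eps\int_{1-2^{-j}}^{1-2^{-j-1}}\E|\gamma_t|\,dt . \]
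Let $\pi(u)$ be the last trading date strictly before $u$. We have shown that $H_u:=M_{\pi(u)}$ is a strategy with $\E N(H)\le1+14G/\eps$.

(b) Fix $u\in(0,1)$. If $t<u$ and $(u-t)|\gamma_t|>2\eps$, then $t$ lies in an active interval shorter than $u-t$, so $\pi(u)\ge t$. Hence, with
\[ L^u:=\int_0^{\cdot\wedge u}\gamma_t\one_{\{(u-t)|\gamma_t|\le2\eps\}}dW_t, \]
the martingale $M-L^u$ has a constant bracket on $[\pi(u),u]$, and so it is constant there. Thus $|M_u-H_u|\le2(L^u)^*$, and Doob's inequality gives
\[ \E|M-H|_B^2\le16\,\E\int_0^1|\gamma_t|^2\int_t^1\one_{\{(u-t)|\gamma_t|\le2\eps\}}du\,dt\le32\,\eps G . \]
The choice $\eps:=14(1+G)/(n-1)$ for $n\ge2$ proves the rate $n^{-1/2}$.

(c) The converse is a verification argument of the kind used in impulse control; compare the lower bounds in \cite{Fuk14,CRT17}. Assume that for each $n\ge1$ there is a strategy $H$ with $\E N(H)\le n$ and $\E|M-H|_B^2\le C/n$. Fix $u<1$ and an integer $l$. Put $\tau_0:=0$, $\tau_{i+1}:=\inf\{t>\tau_i:|\gamma_t-\gamma_{\tau_i}|\ge1\}\wedge u$, and $w:=|\gamma_{\tau_i}|+1$ on $(\tau_i,\tau_{i+1}]$. Then $\max\{1,|\gamma|\}\le w\le|\gamma|+2$.

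Let $y:=(M-H)\sqrt{n/w}$ and $\psi(y):=1-e^{-|y|^2/2}\in[0,1]$. The interval $(0,\tau_l]$ splits into at most $N(H)+l$ intervals on which $H$ and $w$ are constant. On each of them $\psi(y)$ increases by at most $1$ and is an It\^o process with drift
\begin{align*}
\frac n{2w}e^{-|y|^2/2}\big(|\gamma|^2-|\gamma^\top y|^2\big)
&\ge\frac{n|\gamma|^2}{2w}\Big(1-\frac32|y|^2\Big)\\
&\ge\frac n2(|\gamma|-2)-n^2|M-H|^2 .
\end{align*}
The martingale parts add up to a square-integrable martingale, because $\nabla\psi$ is bounded. Therefore
\[ n+l\ge\frac n2\,\E\int_0^{\tau_l}(|\gamma_t|-2)\,dt-Cn . \]
Divide by $n$ and let $n\to\infty$, then $l\to\infty$ and $u\to1$. This gives $G\le2C+4$.
\end{proof}

Let $V=V_0+M+D$ be a c\`adl\`ag semimartingale, where $M$ is a local $\Q$-martingale, $D$ has finite variation, and $M_0=D_0=0$. We write
\[ \|V\|_{\cH^b}:=\Big\||V_0|+\langle M\rangle_1^{1/2}+\int_0^1|dD|\Big\|_{L_b(\Q)} . \]

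\begin{lemma}\label{lem:interpolation}
Let $\rho\in[1,2)$ and $q<\infty$ satisfy $1/\rho>1/2+1/q$. Then, for all $m>0$,
\[ \|\varrho_m(V)\|_{L_\rho(\Q)}\le c\,m^{-1/2}\,\|V\|_{\cH^1}^{1/2}\,\big\||V|_B\big\|_{L_q(\Q)}^{1/2}. \]
\end{lemma}

\begin{proof}
We may assume that $V$ is scalar, that $\|V\|_{\cH^1}<\infty$, and that $a:=\||V|_B\|_{L_q(\Q)}\in(0,\infty)$. For $\eta\in(0,1/2]$ put $\tau_0:=0$, $y_0:=0$ and
\[ \tau_{i+1}:=\inf\{t\in[\tau_i,1]:|V_t-y_i|\ge\eta(a+|y_i|)\},\qquad y_{i+1}:=V_{\tau_{i+1}} . \]
Only a finite number $\nu$ of the times $\tau_1,\tau_2,\dots$ are finite. The strategy $H$ that equals $y_i$ on $(\tau_i,\tau_{i+1}\wedge1]$ has $N(H)\le\nu$, and $|V-H|\le2\eta(a+|V|)$ almost everywhere.

Define the convex function $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and $\varphi''(y)=a/(a+|y|)^2$. Then $|\varphi'|\le1$, and Taylor's formula gives, for $i<\nu$,
\[ \varphi(y_{i+1})-\varphi(y_i)-\varphi'(y_i)(y_{i+1}-y_i)\ge\frac{a\eta^2}{2(1+\eta)^2}\ge\frac{a\eta^2}5 . \]
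We sum over $i$ and use convexity for the last, incomplete step:
\[ \frac{a\eta^2}5\,\nu\le\varphi(V_1)-\int_{(0,1]}\varphi'(H)\,dV . \]
The right side has $\Q$-expectation at most $c\|V\|_{\cH^1}$. So $\Theta:=\varrho_m(V)/(a+|V|_B)\le1$ satisfies
\[ \Q(\Theta>2\eta)\le\Q(\nu>m)\le\frac{c\|V\|_{\cH^1}}{am\eta^2}. \]
Hence $\|\Theta\|_{L_{\rho'}(\Q)}\le c(\|V\|_{\cH^1}/(am))^{1/2}$ for each $\rho'<2$. H\"older's inequality with $1/\rho=1/\rho'+1/q$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:european}}

We have $e_{2n}(Z+Z')\le e_n(Z)+e_n(Z')$. So, by Lemma \ref{lem:reduction}, none of the conditions in the theorem changes if $\nabla v(t,X_t)$ and $D^2v(t,X_t)$ are replaced by $M_t$ and $\gamma_t$. Part (b) is then Lemma \ref{lem:endpoint}, with $\M=\P$.

For part (a) take $\M=\Q$ and note that $1<q<2$. By Proposition \ref{prop:weights}(ii), for $u<1$,
\begin{equation}\label{eq:doob}
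\Big\|\sup_{t\le u}|M_t|\Big\|_q\le c\|M_u\|_q,\qquad\Big\|\sup_{t\le u}|\gamma_t|\Big\|_q\le c\|\gamma_u\|_q .
\end{equation}
For $t<u$, the two parts of Proposition \ref{prop:weights} give $\|M_u-M_t\|_q\sim\|(\int_t^u|\gamma|^2)^{1/2}\|_q$. Moreover, $\sqrt{u-t}\,|\gamma_t|\le\E_\Q^{\cF_t}(\int_t^u|\gamma|^2)^{1/2}$ by the martingale property. Therefore
\begin{equation}\label{eq:increments}
\frac1c\sqrt{u-t}\,\|\gamma_t\|_q\le\|M_u-M_t\|_q\le c\sqrt{u-t}\,\|\gamma_u\|_q .
\end{equation}
By Theorem \ref{thm:besov} and $1+sq=2-q/2$, conditions (i), (ii) and (iii) mean, respectively, the finiteness of
\begin{gather*}
D_0:=\iint_{0<t<u<1}\|M_u-M_t\|_q^q\,(u-t)^{\frac q2-2}\,dt\,du,\\
D_1:=\int_0^1(1-t)^{\frac q2-1}\|M_t\|_q^q\,dt,\qquad D_2:=\int_0^1(1-t)^{q-1}\|\gamma_t\|_q^q\,dt .
\end{gather*}

The left inequality in \eqref{eq:increments} gives $D_2\le cD_0$. With $u=(1+t)/2$ and \eqref{eq:doob}, it also gives $D_2\le cD_1$. Next we use the right inequality in \eqref{eq:increments} where $u-t\le1-u$, and $\|M_u-M_t\|_q\le c\|M_u\|_q$ elsewhere. Integrating first in $t$, we get $D_0\le c(D_1+D_2)$.

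It remains to show that $D_2<\infty$ implies $D_1<\infty$. Let $t_k:=1-2^{-k}$. By \eqref{eq:doob}, $D_1$ is finite if and only if $(2^{-k/2}\|M_{t_k}\|_q)_k\in\ell_q$, and $D_2$ is finite if and only if $(2^{-k}\|\gamma_{t_k}\|_q)_k\in\ell_q$. By \eqref{eq:increments},
\[ 2^{-k/2}\|M_{t_k}\|_q\le2^{-k/2}|M_0|+c\sum_{j=1}^k2^{-(k-j)/2}\,2^{-j}\|\gamma_{t_j}\|_q , \]
and Young's convolution inequality concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:path}}

We may assume $A\neq\emptyset$, and write $\xi:=F(X)\one_A(X)$. Fix $\rho\in[1,2)$ and $q<\infty$ with $1/\rho>1/2+1/q$. In steps (a) to (c), all norms and expectations refer to $\Q$, and the constants do not depend on $k$.

(a) \emph{Smoothing.} Let $\Psi:=\dist(\cdot,A)$. Compose $F$ and $\Psi$ with the linear interpolation at the points $u_i:=i/l$, and mollify. This gives smooth functions $F_l,\Psi_l$ of $(X_{u_0},\dots,X_{u_l})$ that converge to $F(X),\Psi(X)$ in every $L_b$, $b<\infty$, and satisfy $\sum_i(|\nabla_iF_l|+|\nabla_i\Psi_l|)\le c$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[1,\infty)$, and put $\phi:=F_l\,\zeta(2^k\Psi_l)$. Then
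\[ \sum_i|\nabla_i\phi|\le c+c\,2^k|F_l|\,|\zeta'(2^k\Psi_l)| . \]
Outside the event $\{\dist(X,\partial A)\le2^{-k}\}$ we have $\zeta(2^k\Psi(X))=\one_A(X)$ and $\zeta'(2^k\Psi(X))=0$. We use H\"older's inequality and \eqref{eq:boundary} with $\alpha$ close to $1$, and choose $l=l(k)$ large. For some $b>1$ depending only on $q$, the variables $\xi^k:=\phi(X_{u_0},\dots,X_{u_l})$, $k\ge0$, then satisfy
\begin{equation}\label{eq:smooth}
\|\xi-\xi^k\|_q\le c\,2^{-k/(2q)},\qquad\Big\|\sum_i|\nabla_i\phi|\Big\|_b\le c\,2^{k/(4q)} .
\end{equation}
Let $f^k$ be a mollification of $f$ in $(x,y,z)$ with $|f-f^k|\le2^{-k}$, and let $(Y^k,Z^k)$ solve the BSDE with data $(\xi^k,f^k)$. The $L_q$-stability estimate \cite[Proposition 3.2]{BDHPS03} gives
\begin{equation}\label{eq:stability}
\big\||Z-Z^k|_B\big\|_q\le c\,(\|\xi-\xi^k\|_q+2^{-k})\le c\,2^{-k/(2q)} .
\end{equation}

(b) \emph{A semimartingale bound.} We show that
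\begin{equation}\label{eq:H1}
\|Z^k\|_{\cH^1}\le c\,2^{k/(4q)},
\end{equation}
using the representation that underlies \cite{MZ02,Zha04}. Let $\nabla X$ be the derivative of the flow. Let $G$ solve $dG=G(\partial_yf^k\,dt+\nabla_zf^k\,dB)$, $G_0=1$, where the derivatives are taken along the solution. By \cite[Proposition 5.3]{EPQ97}, $Z^k_t\sigma(t,X_t)$ equals the Malliavin derivative $D_tY^k_t$, and $D_tY^k$ solves the linearized BSDE. We solve this linear equation and insert $D_tX_u=\nabla X_u(\nabla X_t)^{-1}\sigma(t,X_t)$ for $t\le u$. Almost everywhere we obtain $Z^k_t=U_t(G_t\nabla X_t)^{-1}$, where
\[ U_t:=\E^{\cF_t}\Big(\sum_{u_i>t}\Delta_i+\int_t^1G_u\nabla_xf^k\,\nabla X_u\,du\Big),\qquad\Delta_i:=G_1\nabla_i\phi\,\nabla X_{u_i}. \]
The processes $G$, $\nabla X$ and their inverses solve linear equations with uniformly bounded coefficients. So they, and $(G\nabla X)^{-1}$, are bounded in every $\cH^{b'}$, $b'<\infty$, uniformly in $k$. Furthermore $U_t=\E^{\cF_t}\Pi_1-\Pi_t$ with
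\[ \Pi_t:=\sum_{u_i\le t}\E^{\cF_{u_i}}\Delta_i+\int_0^tG_u\nabla_xf^k\,\nabla X_u\,du . \]
Let $1<b_0<b$. The dual form of Doob's inequality states that $\|\sum_i\E^{\cF_{u_i}}|\Delta_i|\|_{b_0}\le b_0\|\sum_i|\Delta_i|\|_{b_0}$. With \eqref{eq:smooth} and H\"older's inequality, it bounds the total variation of $\Pi$ in $L_{b_0}$ by $c2^{k/(4q)}$. The Doob and Burkholder--Davis--Gundy inequalities then give $\|U\|_{\cH^{b_0}}\le c2^{k/(4q)}$. Now \eqref{eq:H1} follows by integration by parts and H\"older's inequality.

(c) \emph{The pathwise error.} Put $V^0:=Z^0$ and $V^k:=Z^k-Z^{k-1}$. Lemma \ref{lem:interpolation}, \eqref{eq:stability} and \eqref{eq:H1} give $\|\varrho_m(V^k)\|_\rho\le cm^{-1/2}2^{-k/(8q)}$ for all $m>0$. The numbers $m_k:=m/(2(k+1)^2)$ have sum at most $m$, and $Z^k\to Z$. Therefore
\begin{equation}\label{eq:pathwise}
\|\varrho_m(Z)\|_\rho\le\sum_{k\ge0}\|\varrho_{m_k}(V^k)\|_\rho\le c\,m^{-1/2}.
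\end{equation}

(d) \emph{Conclusion.} Since $\rho<2$ was arbitrary and $\lambda_T$ has all moments, the bound $\|\varrho_m(Z)\|_\rho\le cm^{-1/2}$ of \eqref{eq:pathwise} also holds under $\P$ for all $\rho<2$. If $r=\infty$, then $p<2$, and Theorem \ref{thm:main} with $\bar p\in(p,2)$ and $\beta=1/2$ gives the assertion.

If $r<\infty$, choose $\rho<2$ with $\rho(1+p/(2r))>p$. This is possible because $2/p+1/r>1$. Let $n_j:=2^{jp/r}n$, and let $J$ be the least $j\ge0$ with $\varrho_{n_j}\le2^jn^{-1/2}$. By Chebyshev's inequality,
\[ \P(J>j)\le c\,2^{-j\rho(1+p/(2r))}, \]
so $\E2^{Jp}\le c$. Hence $\nu:=n_J$ satisfies $\|\nu\|_r\le cn$ and $\|\varrho_\nu\|_p\le cn^{-1/2}$. Thus $\sup_n\sqrt n\,a_n^{p,r}(Z)<\infty$, and Theorem \ref{thm:main} completes the proof. \qed

\end{document}
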